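\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E\,}
\newcommand{\fix}{{\rm fix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Amplification of selection without loss of speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lieberman, Hauert and Nowak found population structures on which an
advantageous mutant is more likely to become fixed than in a well-mixed
population. Tkadlec, Pavlogiannis, Chatterjee and Nowak observed that all
known examples pay for this with a longer fixation time, and asked whether
that is unavoidable. We show that at any given fitness $r>1$ sufficiently
close to $1$ it is not. There are weighted directed graphs on which fixation
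is more likely than on the complete graph, by an arbitrarily large factor as
$r\downarrow1$, and takes only about three quarters of the time. A study of
coalescing lines of descent gives a lower bound, valid for all graphs, which
shows that the constant $3/4$ is optimal. If amplification is required down
to fitness $1+\beta(r-1)$, the optimal constant is $(2+\beta)/(2+2\beta)$.
\end{abstract}

\section{Introduction}

Moran's model \cite{moran} describes a population of $N$ individuals in
which, at each step, one individual is chosen to reproduce with probability
proportional to its fitness, and the offspring replaces another individual.
Lieberman, Hauert and Nowak \cite{LHN} placed the individuals on the vertices
of a weighted directed graph, whose edges say where offspring may go. They
found that some graphs, called amplifiers of selection, make an advantageous
mutant more likely to take over than it is on the complete graph. The
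fixation probability can even tend to $1$ as $N\to\infty$. See
\cite{galanis} for proofs, and \cite{PTCN} for the role of weights and loops.

Frean, Rainey and Traulsen \cite{frean} pointed out that an amplifier may
still slow evolution down, because fixation on it takes longer. On the
complete graph the time is of order $N\log N$. D\'{\i}az, Goldberg, Richerby
and Serna \cite{diaz} proved a lower bound of this order for regular directed
graphs, and Haslegrave and Puljiz \cite{HP} proved, for a closely related
model, that the complete graph is the fastest regular undirected graph.
Tkadlec, Pavlogiannis, Chatterjee and Nowak \cite{TPCN} extended the bound of
order $N\log N$ to all graphs with fixation probability bounded away from
zero. In their computations for small undirected graphs at a given fitness,
the complete graph is the fast end of a trade-off between probability and
time. They asked whether an amplifier can have a shorter fixation time than
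the complete graph. In \cite{fast} they showed that a fixation probability
tending to $1$ is compatible with a marginal slowdown, and requires one.

In this paper we construct graphs which, at a given small selective advantage,
improve on the complete graph in both probability and time, and we find the
best possible improvement in time as the advantage tends to zero. The answer
depends on the range of fitness over which the graph must amplify. A fixed
proportion of the time can be saved if that range stops short of neutrality,
and the proportion vanishes as the range is extended to all advantages.

Section \ref{2} fixes notation and states the questions and their answers.
Section \ref{3} proves the lower bound for arbitrary graphs. The graphs which
attain it are defined in Section \ref{4}. Section \ref{5} describes how
fixation is completed on these graphs, and Sections \ref{6} and \ref{7}
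estimate its probability and its time. Section \ref{8} compares the results
with the stricter notion of amplifier used in \cite{TPCN}, for which the
question at fixed $N$ remains open.

\section{Notation and background}\label{2}

A {\em graph} $G$ is a set $V$ of $N$ vertices with an irreducible matrix of
weights $p(x,y)\ge0$, such that $p(x,x)=0$ and $\sum_yp(x,y)\le1$. The missing
weight at $x$ is that of a loop. The {\em temperature} of $y$ is
$\theta(y)=\sum_xp(x,y)$. Each vertex holds either a mutant, of fitness
$r=1+s>1$, or a resident, of fitness $1$. In one {\em step} a vertex $x$ is
chosen with probability proportional to fitness, and passes its type to $y$
with probability $p(x,y)$. Unless stated otherwise there is initially a single
mutant, at a uniformly chosen vertex. Let $\rho(G,r)$ be the probability of
{\em fixation}, the event that all vertices become mutant, and let $T(G,r)$ be
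the expected number of steps to fixation, given that it occurs. For the
complete graph $K_N$, as $N\to\infty$,
\begin{equation}\label{complete}
\rho(K_N,r)\to1-\frac1r\,,\qquad T(K_N,r)\sim\frac{r+1}{r-1}\,N\log N,
\end{equation}
see \cite{TPCN}.

We run the process in continuous time, each individual reproducing at a rate
equal to its fitness, and use the usual graphical construction \cite{BG,KN}.
For each ordered pair $(x,y)$ there are independent Poisson processes of
{\em neutral arrows} from $x$ to $y$ at rate $p(x,y)$, and of {\em selective
arrows} at rate $s\,p(x,y)$. A neutral arrow gives $y$ the type of $x$. A
selective arrow makes $y$ mutant if $x$ is mutant, and otherwise has no
effect. The set $\xi_t$ of mutants at time $t$ is increasing in $\xi_0$ and in
the collection of selective arrows. In particular $\rho(G,r)$ is nondecreasing
in $r$, as shown in \cite{diaz}.

Let $\zeta$ be the time at which $\xi_t$ reaches $\emptyset$ or $V$. The steps
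contain a Poisson process of rate $N$, and are contained in a Poisson process
$\Pi$ of rate $rN$. Since $\ex(\Pi_\zeta-rN\zeta)^2=rN\,\ex\zeta$,
\begin{equation}\label{steps}
T(G,r)\le rN\,\ex(\zeta\mid\fix)+\frac{(rN\,\ex\zeta)^{1/2}}{\rho(G,r)}\,.
\end{equation}

By a {\em sequence of graphs} $(G_N)$ we mean one in which the number $N$ of
vertices tends to infinity, possibly along a subsequence. We consider three
questions.
\begin{enumerate}
\item Are there $G$ and $r>1$ with both $\rho(G,r)>\rho(K_N,r)$ and
$T(G,r)<T(K_N,r)$?
\item If so, how small can $T(G,r)/T(K_N,r)$ be for large $N$?
\item What changes if $G$ must also amplify at a smaller fitness $r_0$?
\end{enumerate}
The answer to the first is yes, for every $r$ close enough to $1$
(Theorem \ref{upper}). The other two are answered in the limit of weak
selection: for $r_0=1+\beta s$ with $0<\beta\le1$, the best ratio tends to
$(2+\beta)/(2+2\beta)$ as $s\downarrow0$ (Theorem \ref{main}). Behind this
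constant is the bound
$$
T(G_N,r)\ge\Big(\frac1{r-1}+\frac1{rr_0-1}-o(1)\Big)N\log N
$$
of Theorem \ref{lower}, which holds for all $r\ge r_0>1$. Its first term is
the time the mutants need to become common. Its second term is the time the
residents then need to disappear.

\section{Lines of descent}\label{3}

In this section $G$ is arbitrary. A {\em path} of duration $t$ is a step
function $x(\cdot)$ from $[0,t]$ to $V$. Write $x_0,\ldots,x_k$ for its
successive values, $t_1<\cdots<t_k$ for its jump times, and
$$
H=\int_0^t\theta(x(u))\,du .
$$
The path is {\em open} if every jump follows an arrow, and no neutral arrow
enters the path at any other time. Thus $\xi_t$ is the set of endpoints of
open paths starting in $\xi_0$. The path is {\em clear} if every jump follows
a neutral arrow, and no arrow of either kind enters it at any other time. The
type is constant along a clear path. Read backward in time, clear paths are
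coalescing lines of descent which are killed on meeting a selective arrow.

\begin{lemma}\label{growthbound}
For every graph and all $t,c\ge0$,
\begin{itemize}
\item[{\rm(i)}] $\ex|\xi_t|\le e^{(r-1)t}$;
\item[{\rm(ii)}] the probability that some open path of duration $t$ from the
initial mutant has $H>rt+c$ is at most $e^{-c}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu$ be the measure $N^{-1}\prod_{i=1}^kp(x_{i-1},x_i)\,dt_i$ on paths of
duration $t$. The open paths from the initial mutant have mean measure
$r^ke^{-H}d\mu$. Now
$$
\int r^k\,d\mu\le e^{rt},\qquad\int r^ke^{-rH}\,d\mu=1 .
$$
The inequality holds because the rows of $p$ sum to at most $1$. The identity
holds because $r^ke^{-rH}d\mu$, read backward, is the law of the Markov chain
which starts from a uniform vertex and jumps from $y$ to $x$ at rate
$r\,p(x,y)$. Since $r^ke^{-H}=(r^k)^{1-1/r}(r^ke^{-rH})^{1/r}$, H\"older's
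inequality gives (i). The expected number of paths in (ii) is at most
$e^{-rt-c}\int r^kd\mu$.
\end{proof}

Let $\pi_x(t)$ be the probability that some clear path of duration $t$ starts
at $x$. The next lemma says that a graph which protects rare mutants must also
give some protection to rare residents.

\begin{lemma}\label{protect}
Let $r,r_0>1$ and $\rho(G,r_0)\ge3a>0$, and put $c=\log(1/a)$. For every $t$
there are at least $aN$ vertices $x$ for which, at fitness $r$,
$$
\pi_x(t)\ge a\,e^{-(rr_0-1)(t+c)} .
$$
\end{lemma}
\begin{proof}
Run the process with fitness $r_0$ from $\{x\}$ up to time $t/r_0$. Let $E_x$
be the event that mutants are present at that time, and that all open paths of
duration $t/r_0$ from $x$ have $H\le t+c$. By Lemma \ref{growthbound}(ii) the
average of $\prob(E_x)$ over $x$ is at least $3a-a$. So $\prob(E_x)\ge a$ for
at least $aN$ vertices.

We may generate the selective arrows from two independent families, using the
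first when the tail is mutant and the second when it is resident. The second
family has no effect on the process. On $E_x$, take the first mutant vertex at
time $t/r_0$ in some fixed order, and trace it backward, following every
arrow with a mutant tail which enters the current vertex. No neutral arrow
with a resident tail is met, since the current vertex is mutant. The result is
an open path from $x$. It does not depend on the second family, and only
arrows of that family can enter it between its jumps.

Add an independent third family of arrows with rates $(r-1)r_0\,p(\cdot,\cdot)$.
Given the neutral arrows and the first family, the probability that no arrow
of the second or third family enters the path is at least
$$
\exp\{-(r_0-1)H-(r-1)r_0H\}\ge e^{-(rr_0-1)(t+c)} .
$$
Finally, declare all arrows of the construction at fitness $r_0$ to be
neutral, and those of the third family to be selective. This gives the
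construction at fitness $r$, speeded up by the factor $r_0$. On the event just
described our path is clear in it.
\end{proof}

Negative correlation for coalescing walks is familiar from \cite{arratia}. We
need the following form of it.

\begin{lemma}\label{negative}
For $U\subseteq V$, the probability that no clear path of duration $t$ starts
in $U$ is at most $1/\sum_{x\in U}\pi_x(t)$.
\end{lemma}
\begin{proof}
By Chebyshev's inequality it is enough to show that, for $x\ne x'$, clear
paths start at both $x$ and $x'$ with probability at most
$\pi_x(t)\pi_{x'}(t)$. Divide $[0,t]$ into $\ell$ equal intervals. Let
$\omega(y,i)$ record the tail and the kind of the first arrow entering $y$ in
the $i$th interval, or that there is none. These variables are independent.
Call $(y_0,\ldots,y_\ell)$ clear if, for each $i$, either $\omega(y_i,i)$ is a
neutral arrow from $y_{i-1}$, or it records no arrow and $y_i=y_{i-1}$. Then
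$y_i$ determines $y_{i-1}$, so clear sequences with different starting points
are certified by disjoint sets of variables. Reimer's inequality \cite{reimer}
states that on a finite product space the probability that two events occur
disjointly is at most the product of their probabilities. This proves the
claim for sequences. Clear sequences and clear paths correspond whenever no
interval contains two arrows, and we let $\ell\to\infty$.
\end{proof}

\begin{theorem}\label{lower}
Let $r\ge r_0>1$, and let $(G_N)$ be a sequence of graphs with
$\liminf\rho(G_N,r_0)>0$. Then
$$
\liminf_{N\to\infty}\frac{T(G_N,r)}{N\log N}\ge\frac1{r-1}+\frac1{rr_0-1}\,.
$$
\end{theorem}
\begin{proof}
Suppose $\rho(G_N,r_0)\ge3a>0$. Fix $0<\delta<1$ and put
$$
t_1=\frac{(1-\delta)\log N}{r-1}\,,\qquad t_2=\frac{(1-\delta)\log N}{rr_0-1}\,.
$$
By Lemma \ref{growthbound}(i), $|\xi_{t_1}|\le aN/2$ with probability tending
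to $1$. On that event Lemma \ref{protect} gives
$$
\sum_{x\notin\xi_{t_1}}\pi_x(t_2)\ge\tfrac12a^2e^{-(rr_0-1)c}N^\delta\to\infty .
$$
The arrows after time $t_1$ are independent of $\xi_{t_1}$. Hence by
Lemma \ref{negative}, with probability tending to $1$, a resident is present
at time $t_1+t_2$. Also with probability tending to $1$, at least
$(1-\delta)N(t_1+t_2)$ steps have occurred by then. Both statements remain
true conditionally on fixation, because $\rho(G_N,r)\ge3a$. Let
$\delta\downarrow0$.
\end{proof}

\section{A funnel with a latch}\label{4}

Fix $A\ge1$, $0<\delta\le1/10$ and an integer $w\ge100A/\delta$. Put
$\tau=w^{-4}$ and $\kappa=\tau/2$, and fix $\sigma$ with
\begin{equation}\label{sigma}
0<\sigma\le\frac{\delta\kappa}{8A}\,.
\end{equation}
The graph will amplify from fitness $1+\sigma$ upward. Define
$$
q=1+(1-3\delta)\sigma,\qquad m=\delta\sigma,\qquad\gamma=q(1+m),\qquad
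D=\lceil1/(w\sigma)\rceil ,
$$
and note that
\begin{equation}\label{q}
\gamma\le1+(1-\delta)\sigma,\qquad\log q\ge1-1/q\ge(1-4\delta)\sigma .
\end{equation}
The remaining parameter $n$ tends to infinity, and $L=\lceil\log n\rceil$.
All limits below, and the words ``with high probability'' (w.h.p.), refer to
$n\to\infty$ with the other parameters and $r$ fixed. They are uniform over
the initial states allowed in each statement.

The vertices are divided into sets which we call layers, grouped as follows.
\begin{itemize}
\item The {\em tree} $B$ has layers $B_0=\{o\},B_1,\ldots,B_h$, with
$|B_i|=2^i$.
\item The {\em reservoir} $R$ has layers $R_1,\ldots,R_D$, each of size $w^2n$.
\item The {\em funnel} $F$ has layers $F_1,\ldots,F_J$, of sizes
$n_j=\lceil nq^{1-j}\rceil$, where $J$ is the largest integer with
$nq^{1-J}\ge L^5$. So $J\sim\log n/\log q$.
\item The {\em latch} $C$ is a single layer, of size $M=L^7$.
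\end{itemize}
Here $h$ is the least integer with $2^h\ge\varphi$, where
$\varphi=\tau|R_1|+m|F|$.

To {\em link $X$ to $Y$ at rate $a(X,Y)$} is to put $p(x,y)=a(X,Y)/|X|$ for
all distinct $x\in X$ and $y\in Y$. The links are:
$$
\begin{array}{ll@{\qquad\qquad}ll}
B_{i-1}\to B_i & \text{at rate }1/2, & B_h\to F_j & \text{at rate $m$, for all $j$},\\
B_h\to R_1\to\cdots\to R_D & \text{at rate }\tau, & F_j\to C & \text{at rate $L^3/M$, for all $j$},\\
R_D\to F_1\to\cdots\to F_J & \text{at rate }1, & C\to C,\ \ C\to B_0 & \text{at rate }1.
\end{array}
$$
The total weight leaving a vertex is $1$ in $C$ and in $B\setminus B_h$. It is
$\varphi/2^h\in(1/2,1]$ in $B_h$, it is $\tau$ in $R\setminus R_D$ and
$w^{-2}$ in $R_D$, and it is at most $1/q+o(1)$ in $F$. So for large $n$ this
defines a graph $G_N$. We have $|F|\le2n/\sigma$ and $n/w^2\le\varphi\le n$,
whence
\begin{equation}\label{sizes}
|B|\le4n,\qquad|B|+|F|\le3n/\sigma,\qquad|R|\ge wn/\sigma,\qquad|R|\ge N/2 .
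\end{equation}
Also $N=O(n)$, so $\log N\sim\log n$.

The design is as follows. Most mutants arise in the reservoir, whose last
layer sends out offspring much faster than it is replaced. This is the source
of amplification. In the funnel the number of mutants is barely supercritical
when $s=\sigma$, but the layers shrink, so their frequency grows at nearly the
full rate $s$. When the frequency becomes appreciable they capture the latch,
which holds $o$ mutant, and the tree quickly passes this on to the reservoir
and the funnel. The shrinking of the layers then works against the residents,
whose number decays at rate about $s+\sigma$ instead of $s$. Narrowing layers
already occur in the funnels of \cite{LHN}, and loops are used for
amplification in \cite{PTCN}.

Let $x_Y$ be the proportion of mutants in layer $Y$, let $y_Y=1-x_Y$, and
write $x_j,y_j$ when $Y=F_j$. For $Y\ne C$ the drift of $x_Y$ is
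\begin{equation}\label{drift}
\sum_Xa(X,Y)\big(x_X-x_Y+s\,x_Xy_Y\big).
\end{equation}

\section{The completion of fixation}\label{5}

The only links into $B\cup R\cup F$ from outside end at $o$. Let $\xi^-$ and
$\xi^+$ be the processes on $B\cup R\cup F$ which use the same arrows as
$\xi$, but with $o$ held resident and mutant respectively. Put
$$
t^-(j)=(1+\delta)j+\frac{4\log n}\kappa\,,\qquad
t^+=\frac{\log n}{(1-5\delta)(s+\sigma)}+\frac{4\log n}\kappa\,.
$$

\begin{lemma}\label{held}
Let $\sigma\le s\le A\sigma$ and $j=j(n)\le J$. From any initial state, w.h.p.
\begin{itemize}
\item[{\rm(i)}] $\xi^-$ has no mutants in $B\cup R\cup F_1\cup\cdots\cup F_j$
from time $t^-(j)$ on;
\item[{\rm(ii)}] $\xi^+$ has no residents from time $t^+-3\sqrt L$ on.
\end{itemize}
\end{lemma}
\begin{proof}
Each of the two properties persists once it holds.

(i) By (\ref{drift}) the drift of $x_Y$ is at most $\sum_Xa(X,Y)(rx_X-x_Y)$.
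Go through the layers in the order listed, starting with $g_{B_0}=1$.
Multiply $g$ by $4$ on entering a layer of $B$ or $R$, and by $r/(1-\kappa)$
on entering a layer of $F$. Then $\sum_Xa(X,Y)(rg_X-g_Y)\le-\kappa g_Y$ for
$Y\ne B_0$, and so $\ex x_Y(t)\le g_Ye^{-\kappa t}$. The expected number of
mutants in the stated set is thus at most
$$
N\,4^{h+D}\Big(\frac r{1-\kappa}\Big)^je^{-\kappa t}.
$$
Here $N4^{h+D}=O(n^3)$, and
$\log(r/(1-\kappa))\le A\sigma+\kappa+\kappa^2\le(1+\delta)\kappa$. At
$t=t^-(j)$ the bound is $O(1/n)$.

(ii) The drift of $y_Y$ is at most $\sum_Xa(X,Y)(y_X-y_Y)$, so the same
computation shows that w.h.p.\ $B\cup R$ is entirely mutant by time
$4\kappa^{-1}\log n$. From then on, with $y_0=0$, the drift of $y_j$ is at
most
$$
y_{j-1}-y_j-s(1-y_{j-1})y_j-my_j .
$$
Hence $W=\sum_jy_j$ has drift at most $-mW$. By the maximal inequality for
supermartingales, the probability that $W$ ever exceeds $\delta$ after a
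further time $\sqrt L$ is at most $Je^{-m\sqrt L}/\delta=o(1)$. While
$W\le\delta$, the sum $Z=\sum_jnq^{1-j}y_j$ has drift at most
$$
-\big(1-1/q+(1-\delta)s\big)Z\le-(1-4\delta)(s+\sigma)Z ,
$$
by (\ref{q}). We have $Z\le N$, and $Z\ge1/2$ if $F$ contains a resident. So
w.h.p.\ the residents are gone after a further time
$(\log N+\sqrt L)/((1-4\delta)(s+\sigma))$. For large $n$ the three times add
up to less than $t^+-3\sqrt L$.
\end{proof}

Let $K_t$ be the number of mutants in the latch, and let $\alpha$ be the first
time that $K_t\ge L$.

\begin{lemma}\label{latch}
Let $s\ge\sigma$. From any initial state,
\begin{itemize}
\item[{\rm(i)}] w.h.p.\ $K$ reaches $\{0\}\cup[M-L^5,M]$ by time $\sqrt L$;
\item[{\rm(ii)}] if $K_0\ge L$, then w.h.p.\ $K_t\ge M-2L^5$ for all
$t\in[\sqrt L,L^2]$;
\item[{\rm(iii)}] $\ex\int_0^\alpha\sum_jx_j(t)\,dt\le2/L^2$.
\end{itemize}
\end{lemma}
\begin{proof}
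The rate at which $K$ increases by one is
$$
r\,\frac{M-K}M\Big(K+L^3\sum_jx_j\Big),
$$
and the rate at which it decreases by one is at most $K(M-K+JL^3)/M$. Recall
that $J=O(L)$. So for large $n$, whenever $0<K\le M-L^5$, the first rate is at
least $1+\sigma/2$ times the second, and at least $\min(K,M-K)/2$. In this
range the jumps of $K$ dominate those of a simple random walk with a fixed
upward bias. Each level is therefore visited $O(1)$ times on average before
$K$ reaches the set in (i), and the expected time to reach that set is
$O(\log M)=o(\sqrt L)$. This is (i).

From $K_0\ge L$ the chance of reaching $0$ first is at most
$(1+\sigma/2)^{-L}$. An excursion below $M-L^5$ descends to $M-2L^5$ with
probability at most $(1+\sigma/2)^{1-L^5}$, and the expected number of jumps
by time $L^2$ is polynomial in $L$. This gives (ii).

Before $\alpha$ the drift of $K$ is at least $\frac12L^3\sum_jx_j$, while $K$
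increases in total by at most $L$. This gives (iii).
\end{proof}

\begin{proposition}\label{finish}
Let $\sigma\le s\le A\sigma$.
\begin{itemize}
\item[{\rm(i)}] If $K_0\ge L$, then w.h.p.\ fixation occurs by time $t^+$.
\item[{\rm(ii)}] For large $n$, from any initial state,
$\ex\zeta\le4\sigma^{-1}\log n$.
\end{itemize}
\end{proposition}
\begin{proof}
The vertex $o$ receives neutral arrows at rate $1$, from uniformly chosen
vertices of $C$.

(i) While $K\ge M-2L^5$, those with resident tails have rate at most $2/L^2$.
By Lemma \ref{latch}(ii), w.h.p.\ $o$ is mutant throughout $[2\sqrt L,t^+]$.
By Lemma \ref{held}(ii), w.h.p.\ all of $B\cup R\cup F$ is mutant throughout
$[t^+-\sqrt L,t^+]$. While this holds, $K$ has an upward bias at all levels
below $M$. The proof of Lemma \ref{latch} then shows that w.h.p.\ $K$ reaches
$M$ in this interval.

(ii) Before $\alpha$, arrows into $o$ with mutant tails have rate at most
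$rL/M$. So w.h.p.\ either $\alpha\le t^-(J)+2\sqrt L$, or $o$ is resident
throughout $[\sqrt L,\,t^-(J)+2\sqrt L]$. In the second case, by
Lemma \ref{held}(i), w.h.p.\ there are no mutants outside $C$ during the last
$\sqrt L$ units of this interval, and by Lemma \ref{latch}(i) the mutants die
out in that time. Together with (i), this shows that w.h.p.
$$
\zeta\le t^-(J)+2\sqrt L+t^+\le3\sigma^{-1}\log n ,
$$
where we used (\ref{sigma}) and (\ref{q}). The estimate is uniform in the
initial state, so the Markov property gives (ii).
\end{proof}

\section{The fixation probability}\label{6}

Let $r\ge1+\sigma$. Consider a branching process in which an individual has an
exponential lifetime of rate $a$ and gives birth at rate $b$. If the family
of each child survives with probability $u'$, then its own family survives with
probability $u$, where $1/u=1+a/(bu')$. For a vertex $x$ we take $a=\theta(x)$
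and $b=r\sum_yp(x,y)$, let $n\to\infty$, and regard the funnel as infinite.
The survival probabilities $u_F$ from the funnel and $u_i$ from $R_i$ are then
given by
\begin{equation}\label{surv}
u_F=1-\frac\gamma r\,,\qquad\frac1{u_D}=1+\frac1{rw^2u_F}\,,\qquad
\frac1{u_i}=1+\frac1{ru_{i+1}}\quad(i<D).
\end{equation}
Put $u(x)=u_i$ on $R_i$, $u(x)=u_F$ on $B\cup F$, and $u(x)=0$ on $C$. Write
$u_*=1-1/r$.

\begin{lemma}\label{average}
We have $u_i>u_*>u_F>0$ for all $i$, and
$$
\liminf_{n\to\infty}\frac1N\sum_xu(x)>u_*\,,\qquad
\frac1N\sum_xu(x)\ge\frac{w\sigma}6\,.
$$
\end{lemma}
\begin{proof}
By (\ref{q}), $u_F\ge\delta u_*$, so $1/u_D\le1+1/(2ru_*)$. Since
$1/u_*=1+1/(ru_*)$, the recursion (\ref{surv}) gives
$$
\frac1{u_*}-\frac1{u_{D-i}}\ge\frac{r^{-i-1}}{2u_*}\,,\quad\text{hence}\quad
u_{D-i}-u_*\ge\tfrac12u_*r^{-i-1}\qquad(0\le i<D).
$$
As $r^D\ge1+D\sigma\ge1+1/w$, it follows that
$$
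\sum_{x\in R}(u(x)-u_*)\ge w^2n\,\frac{1-r^{-D}}{2r}\ge\frac{wn}{4r}\,.
$$
On the other hand $u_*-u_F\le\sigma/r$, so by (\ref{sizes}) the corresponding
sum over the other vertices is at least $-3n/r-o(n)$. This proves the first
displayed inequality. For the second, $u_F\ge\delta\sigma/2$ gives
$$
\frac1{u_i}\le D+\frac1{w^2u_F}\le\frac2{w\sigma}+\frac2{w^2\delta\sigma}
\le\frac3{w\sigma}\,,
$$
and $|R|\ge N/2$.
\end{proof}

For a fixed integer $i_0$, call $x$ {\em near} if it lies in $R$, in $F_i$ or
in $B_{h-i}$ for some $i\le i_0$. The layers shrink geometrically, so the
limiting proportion of near vertices tends to $1$ as $i_0\to\infty$. Put
$$
j_*=\Big\lceil\frac{(1+2\delta)\log n}{\log r}\Big\rceil .
$$
We have $j_*\le J$ for large $n$, because $\log q\le(1-3\delta)\sigma$ and
$\log r\ge(1-\delta)\sigma$.

\begin{lemma}\label{grow}
Let $r\ge1+\sigma$, and start $\xi$ and $\xi^-$ from a single near vertex $x$.
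With probability at least $u(x)-o(1)$ there is a $j\le j_*$ such that the
proportion $x_j^-$ of mutants of $\xi^-$ in $F_j$ satisfies
\begin{equation}\label{mass}
\int_0^\infty x_j^-(t)\,dt\ge\frac1{2L}\,.
\end{equation}
\end{lemma}
\begin{proof}
We mark certain vertices, and assign to each a time interval, its {\em life},
during which it is mutant in $\xi^-$. Mark $x$, with a life lasting from time
$0$ until the first neutral arrow into $x$. Then treat the subsequent layers
of $B$, $R$ and $F$ in order. When we come to layer $Y$, the marks and lives
so far are independent of the arrows into $Y$. Call such an arrow {\em fertile}
if its tail is a marked vertex and its time lies in the life of that vertex.
Given the lives, the marked vertices send independent Poisson numbers of
fertile arrows into $Y$, with independent uniform heads.

Examine these arrows one at a time. As long as fewer than $|Y|/L$ vertices of
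$Y$ are marked, the next head is unmarked with conditional probability at
least $1-1/L$. Using extra randomness, we can therefore arrange that each
fertile arrow marks a new vertex, its head, with probability exactly $1-1/L$,
independently. The life of that vertex $y$ starts at this arrow. It remains
mutant at least until it receives a neutral arrow which is not fertile. Such
arrows are independent of the fertile ones, are independent for different $y$,
and have intensity at most $\theta(y)$. Shortening the lives if necessary, we
make their lengths independent exponential variables of rate $\theta(y)$. If
the number of marks in $Y$ reaches $|Y|/L$, we say that $Y$ is
{\em saturated}, assign lives to these marks, and stop.

Up to saturation the marks form a branching process, which we may continue
beyond saturation with independent variables. In the funnel its offspring
distribution is geometric, with mean
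$$
\Big(1-\frac1L\Big)\frac{r\,n_{j+1}}{(1+m)\,n_j}=\frac r\gamma+o(1),
$$
uniformly in $j$. A Galton--Watson process with geometric offspring of mean
$\lambda>1$ survives with probability $1-1/\lambda$, and on survival the $j$th
root of its $j$th generation size tends to $\lambda$ \cite[Chapter I]{AN}.
Moreover
$$
(1+2\delta)\,\frac{\log(qr/\gamma)}{\log r}
\ge(1+2\delta)\Big(1-\frac\delta{1-\delta}\Big)>1 ,
$$
so $n_{j_*}\le\lambda^{j_*}$ for some fixed $\lambda<r/\gamma$ and all large
$n$. Comparing with fixed means which increase to $r/\gamma$, we see that an
individual in a fixed layer of the funnel has at least $n_{j_*}$ descendants
in layer $j_*$ with probability at least $u_F-o(1)$.

By (\ref{surv}), the same event has probability at least $u_i-o(1)$ for an
individual in $R_i$. An individual in $B$ has $a=1/2$ and $b\ge r/2-o(1)$, and
the indices of the funnel layers receiving children from $B_h$ are tight.
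Since $1+1/(ru_F)\le1/u_F$, induction on $i$ gives the lower bound $u_F-o(1)$
for an individual in $B_{h-i}$.

On this event some layer up to $F_{j_*}$ is saturated. W.h.p.\ it is not in
$B\cup R$, where the expected number of marks is $O(1)$ and the layers
concerned have size of order $n$. A saturated $F_j$ contains at least
$n_j/L\ge L^4$ independent lives of mean $1/(1+m)$. W.h.p.\ their total length
exceeds $n_j/(2L)$, which is (\ref{mass}).
\end{proof}

\begin{proposition}\label{prob}
Start from a near vertex $x$. For $r\ge1+\sigma$, fixation has probability at
least $u(x)-o(1)$. For $\sigma\le s\le A\sigma$, the same bound holds for the
probability of fixation by time $t_*=t^-(j_*)+t^+$.
\end{proposition}
\begin{proof}
By Lemma \ref{latch}(iii) and Markov's inequality, w.h.p.\
$\int_0^\alpha\sum_jx_j\,dt<1/(2L)$. Since $\xi^-\subseteq\xi$,
Lemma \ref{grow} gives $\prob(\alpha<\infty)\ge u(x)-o(1)$. After time
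$\alpha$ fixation follows w.h.p., by Proposition \ref{finish}(i) with
$s=\sigma$ and monotonicity in the fitness. If $s\le A\sigma$, then by
Lemma \ref{held}(i) the integrand in (\ref{mass}) w.h.p.\ vanishes after time
$t^-(j_*)$. So $\prob(\alpha\le t^-(j_*))\ge u(x)-o(1)$, and
Proposition \ref{finish}(i) applies again.
\end{proof}

\section{The fixation time}\label{7}

\begin{theorem}\label{upper}
Let $A\ge1$ and $\varepsilon>0$. For every sufficiently small $\sigma>0$ there
is a sequence of graphs $(G_N)$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] For every $r\ge1+\sigma$,
$$
\liminf_{N\to\infty}\rho(G_N,r)>\max\Big(1-\frac1r\,,\ A\sigma\Big).
$$
\item[{\rm(ii)}] For every $r\in[1+\sigma,1+A\sigma]$,
$$
\limsup_{N\to\infty}\frac{T(G_N,r)}{N\log N}
\le(1+\varepsilon)\Big(\frac1{r-1}+\frac1{r-1+\sigma}\Big).
$$
\end{itemize}
In particular, for every $r>1$ sufficiently close to $1$ there are infinitely
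many graphs $G$ with
$$
\rho(G,r)>A\,\rho(K_N,r)\quad\text{and}\quad
T(G,r)<\Big(\frac34+\varepsilon\Big)\,T(K_N,r).
$$
\end{theorem}
\begin{proof}
Take the graphs of Section \ref{4}. Averaging Proposition \ref{prob} over $x$
and letting $i_0\to\infty$ gives $\rho(G_N,r)\ge N^{-1}\sum_xu(x)-o(1)$. So (i)
follows from Lemma \ref{average}.

For (ii), start first from a near vertex $x\in R\cup F$. On a fixed time
interval, the number of arrows leaving mutants is tight. W.h.p.\ these arrows
have distinct heads, outside $C\cup\{x\}$, in layers of size of order $n$. On
that interval $\xi$ therefore converges to the branching process of
(\ref{surv}), whose probability of being alive at time $t$ decreases to $u(x)$
as $t\to\infty$. Hence $\prob(\xi_{t_*}\ne\emptyset)\le u(x)+o(1)$. Comparison
with Proposition \ref{prob} shows that $\prob(\zeta>t_*)\to0$.

For a uniform starting vertex it follows from (\ref{sizes}) that
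$$
\prob(\zeta>t_*)\le|B|/N+o(1)\le4\sigma/w+o(1).
$$
By Proposition \ref{finish}(ii), $\ex(\zeta-t_*)^+\le(16/w+o(1))\log n$.
Dividing by $\rho(G_N,r)\ge w\sigma/6-o(1)$, we obtain
$$
\ex(\zeta\mid\fix)\le t_*+\Big(\frac{96}{w^2\sigma}+o(1)\Big)\log n .
$$
Both $96/(w^2\sigma)$ and $8/\kappa$ are at most $\delta/s$, and the last term
of (\ref{steps}) is $o(N)$. Thus
$$
\limsup_{N\to\infty}\frac{T(G_N,r)}{N\log N}\le
r\Big(\frac{(1+\delta)(1+2\delta)}{\log r}+\frac1{(1-5\delta)(s+\sigma)}
+\frac{2\delta}s\Big).
$$
Since $r\le1+\delta$ and $\log r\ge s/r$, this gives (ii) when $\delta$ is
small enough in terms of $\varepsilon$. For the last assertion take
$\sigma=r-1$ and use (\ref{complete}).
\end{proof}

For $r\ge r_0>1$, let $c(r_0,r)$ be the infimum of
$\liminf T(G_N,r)/T(K_N,r)$ over all sequences of graphs with
$\rho(G_N,r_0)\ge\rho(K_N,r_0)$. The two bounds combine to determine this
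quantity under weak selection.

\begin{theorem}\label{main}
For every $\beta\in(0,1]$,
$$
\lim_{s\downarrow0}\,c(1+\beta s,\,1+s)=\frac{2+\beta}{2+2\beta}\,.
$$
The limit is the same if the sequences are only required to satisfy
$\liminf\rho(G_N,1+\beta s)>0$. It is also the same if they are required to
satisfy $\liminf\rho(G_N,r')>1-1/r'$ for every $r'\ge1+\beta s$.
\end{theorem}
\begin{proof}
Under the weakest of the three requirements, Theorem \ref{lower} and
(\ref{complete}) bound the infimum below by
$$
\frac s{2+s}\Big(\frac1s+\frac1{(1+\beta)s+\beta s^2}\Big).
$$
Under the strongest, Theorem \ref{upper} with $A=1/\beta$ and $\sigma=\beta s$
bounds it above, for small $s$, by
$$
(1+\varepsilon)\,\frac s{2+s}\Big(\frac1s+\frac1{(1+\beta)s}\Big).
$$
Let $s\downarrow0$ and then $\varepsilon\downarrow0$.
\end{proof}

\section{Comparison with amplifiers at every fitness}\label{8}

In \cite{TPCN} the word amplifier is reserved for a graph with
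$\rho(G,r)>\rho(K_N,r)$ for all $r>1$ at once. Theorem \ref{upper} makes no
claim for $1<r<1+\sigma$. The advantages in this interval can be made an
arbitrarily small fraction of the advantage at which the graph is faster than
$K_N$, but the saving in time then shrinks, and it must. Indeed, letting
$r_0\downarrow1$ in Theorem \ref{lower} shows that every sequence of
amplifiers in the strict sense satisfies
$$
\liminf_{N\to\infty}\frac{T(G_N,r)}{T(K_N,r)}\ge\frac2{r+1}\qquad(r>1),
$$
a bound which tends to $1$ as $r\downarrow1$. Whether a strict amplifier of a
fixed size can be faster than $K_N$ by some smaller margin is not decided
here. Nor do we know whether Theorem \ref{upper} has an analogue for
undirected graphs, or for large $r$.

At a given fitness, probability and time are combined in the effective rate of
evolution \cite{frean,TPCN}, which for mutation rate $\nu$ is the reciprocal
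of $1/(N\nu\rho)+T/N$. The amplifiers studied in \cite{TPCN} have a higher
effective rate than the complete graph only when $\nu$ is small enough. The
graphs in the last assertion of Theorem \ref{upper}, with $\varepsilon<1/4$,
have a higher effective rate for every $\nu>0$.

\begin{thebibliography}{99}

\bibitem{arratia}
R. Arratia.
\newblock Limiting point processes for rescalings of coalescing and
annihilating random walks on $Z^d$.
\newblock {\em Ann. Probab.} 9: 909--936, 1981.

\bibitem{AN}
K.~B. Athreya and P.~E. Ney.
\newblock {\em Branching processes}.
\newblock Springer, Berlin, 1972.

\bibitem{BG}
M. Bramson and D. Griffeath.
\newblock On the Williams--Bjerknes tumour growth model I.
\newblock {\em Ann. Probab.} 9: 173--185, 1981.

\bibitem{diaz}
J. D\'{\i}az, L.~A. Goldberg, D. Richerby and M. Serna.
\newblock Absorption time of the Moran process.
\newblock {\em Random Structures Algorithms} 49: 137--159, 2016.
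arXiv:1311.7631.

\bibitem{frean}
M. Frean, P.~B. Rainey and A. Traulsen.
\newblock The effect of population structure on the rate of evolution.
\newblock {\em Proc. R. Soc. B} 280: 20130211, 2013.

\bibitem{galanis}
A. Galanis, A. G\"obel, L.~A. Goldberg, J. Lapinskas and D. Richerby.
\newblock Amplifiers for the Moran process.
\newblock {\em J. ACM} 64(1): Article 5, 2017.

\bibitem{HP}
J. Haslegrave and M. Puljiz.
\newblock Reaching consensus on a connected graph.
\newblock {\em J. Appl. Probab.} 54: 88--96, 2017. arXiv:1511.05435.

\bibitem{KN}
S.~M. Krone and C. Neuhauser.
\newblock Ancestral processes with selection.
\newblock {\em Theoret. Population Biol.} 51: 210--237, 1997.

\bibitem{LHN}
E. Lieberman, C. Hauert and M.~A. Nowak.
\newblock Evolutionary dynamics on graphs.
\newblock {\em Nature} 433: 312--316, 2005.

\bibitem{moran}
P.~A.~P. Moran.
\newblock Random processes in genetics.
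\newblock {\em Proc. Camb. Phil. Soc.} 54: 60--71, 1958.

\bibitem{PTCN}
A. Pavlogiannis, J. Tkadlec, K. Chatterjee and M.~A. Nowak.
\newblock Construction of arbitrarily strong amplifiers of natural selection
using evolutionary graph theory.
\newblock {\em Commun. Biol.} 1: 71, 2018.

\bibitem{reimer}
D. Reimer.
\newblock Proof of the van den Berg--Kesten conjecture.
\newblock {\em Combin. Probab. Comput.} 9: 27--32, 2000.

\bibitem{TPCN}
J. Tkadlec, A. Pavlogiannis, K. Chatterjee and M.~A. Nowak.
\newblock Fixation probability and fixation time in structured populations.
\newblock arXiv:1810.02687, 2018. Published as: Population structure
determines the tradeoff between fixation probability and fixation time.
{\em Commun. Biol.} 2: 138, 2019.

\bibitem{fast}
J. Tkadlec, A. Pavlogiannis, K. Chatterjee and M.~A. Nowak.
\newblock Fast and strong amplifiers of natural selection.
\newblock {\em Nat. Commun.} 12: 4009, 2021.

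\end{thebibliography}
\end{document}
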